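\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title{Normal approximation of the max--spectrum\\ through a Fr\'echet coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, a short proof is given of the Berry--Esseen theorem behind the max self--similarity estimators of Stoev, Michailidis and Taqqu. The data are written as a monotone function of Fr\'echet variables. One pointwise bound on this function then controls the bias, the covariances and the third moments of the max--spectrum. The hypotheses are unchanged, and a logarithmic factor is removed from the rate. The inequality displayed in the 2006 preprint lacks a factor in its bias term and is shown to be false as printed. The theorem is proved with the bias correctly accounted for, in a form which also yields the printed inequality whenever that inequality is true.
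\end{abstract}

\section{Introduction}

Insurance losses, river discharges and network traffic are often modeled by a cumulative distribution function (c.d.f.) $F$ with
\[
1-F(x)\sim\sigma_0^\alpha x^{-\alpha},\qquad\text{as }x\to\infty,
\]
where $\sigma_0>0$ and where the tail exponent $\alpha>0$ has to be estimated. The classical estimator of Hill (1975) uses the top order statistics, and its asymptotic normality was studied by Hall (1982). Stoev, Michailidis and Taqqu (2006), referred to below as SMT, took another route. They average the logarithms of block--maxima for each dyadic block size, call the resulting sequence the \emph{max--spectrum}, and estimate $1/\alpha$ by its slope.

The main theorem of SMT (their Theorem 4.1) bounds the distance from normality of any linear combination of the max--spectrum. Its proof rests on a chain of results: a rate theorem for functionals of maxima (Theorem 3.1), its univariate and bivariate consequences for logarithms (Corollaries 3.1 and 3.2), and an expansion of the covariance matrix (Proposition 4.1). The sample is then cut into independent segments, the Berry--Esseen inequality is applied, and the leftover observations are handled by a separate conditioning argument. The extension to dependent data by Stoev and Michailidis (2010) invokes this theorem, and we know of no other proof of it.

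Here, we replace that chain by one elementary lemma on a quantile function. Monotone maps commute with maxima, so a single coupling brings the block--maxima of all sizes close to their Fr\'echet counterparts at the same time. Covariances are then compared by the triangle inequality. The leftover observations become one more independent summand and need no argument of their own. No result of SMT is used, and the only theorem quoted is the classical Berry--Esseen inequality.

The coupling itself is not new. Ferreira and de Haan (2015) base their analysis of block--maxima on the same quantile representation. Bobbia, Dombry and Varron (2019) developed coupling as a general method in extreme value theory; in particular, they used $L^p$ distances on the logarithmic scale to obtain a Wasserstein bound for the Hill estimator. The division into segments and the appeal to the Berry--Esseen inequality are taken from SMT. Our contribution is the global bound of Lemma \ref{l:h} under the conditions of SMT, and the short argument which it permits.

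One correction is unavoidable. The inequality printed in Theorem 4.1 of SMT is false, because the bias of the max--spectrum must be multiplied by the square root of the number of blocks (Proposition \ref{p:false} below). We prove the corrected statement. The later papers of Stoev and Michailidis (2010) and Hamidieh, Stoev and Michailidis (2010) do impose growth conditions of the kind that this correction requires. Our numbering and comments refer to the arXiv version of SMT; we have not consulted the text of the 2011 journal version.

The paper is organized as follows. Section \ref{s:def} sets the notation and computes the variance for Fr\'echet data. Section \ref{s:rate} contains the quantile lemma. In Section \ref{s:an} we prove the theorem, compare it with the printed statement and apply it to the estimators.

\section{The max--spectrum and its Fr\'echet counterpart}\label{s:def}

\subsection{Definitions and notation}

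Let $X(1),\dots,X(N)$ be independent and identically distributed (i.i.d.) positive variables with c.d.f.\ $F$. With $[x]$ denoting the integer part and $N_j:=[N/2^j]$, put
\[
D(j,k):=\max_{2^j(k-1)<i\le 2^jk}X(i),\qquad
Y_j:=\frac1{N_j}\sum_{k=1}^{N_j}\log_2D(j,k).
\]
We fix integers $1\le j_1\le j_2$ and a non--zero vector $\theta=\{\theta_j\}_{j=j_1}^{j_2}$. For $r\in\N$ with $2^{j_2+r}\le N$, we study $(\theta,Y_r):=\sum_{j=j_1}^{j_2}\theta_jY_{j+r}$.

Throughout, $Z,Z_1,Z_2$ and $Z(i)$, $i\in\N$, are independent standard $1$--Fr\'echet variables, so that $\P\{Z\le z\}=e^{-1/z}$, $z>0$. The asymptotic mean is $(\theta,\mu_r):=\sum_j\theta_j\mu_r(j)$, where
\[
\mu_r(j):=(j+r)/\alpha+C,\qquad C:=\log_2\sigma_0+\alpha^{-1}\E\log_2Z.
\]
The asymptotic variance is
\[
\sigma_\theta^2:=\alpha^{-2}\sum_{i,j=j_1}^{j_2}\theta_i\theta_j\Sigma_1(i,j),\qquad
\Sigma_1(i,j):=2^{\max\{i,j\}-j_2}\psi(|i-j|),
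\]
where $\psi(a):={\rm Cov}\big(\log_2Z_1,\ \log_2\max\{Z_1,(2^a-1)Z_2\}\big)$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\Phi$ for the standard Normal c.d.f. The letter $K$ denotes positive constants which may change from line to line, but never depend on $N$ or $r$.

\subsection{The Fr\'echet case}

The maximum of $m$ of the $Z(i)$'s is distributed as $mZ$. Also, $1/Z$ is standard exponential, so $\log_2Z$ has moments of all orders and $\E Z^{-p}=\Gamma(1+p)$ for $p>0$. Let
\[
W(j,k):=\max_{2^j(k-1)<i\le 2^jk}Z(i),\qquad
U(j,k):=\alpha^{-1}\big(\log_2W(j,k)-\E\log_2W(j,k)\big).
\]
Since $W(j,k)\stackrel d=2^jZ$, the law of $U(j,k)$ does not depend on $(j,k)$. The first $2^{j_2+r}$ of the $Z(i)$'s define the variable
\begin{equation}\label{e:eta}
\eta:=\sum_{j=j_1}^{j_2}\theta_j\,2^{j-j_2}\sum_{k=1}^{2^{j_2-j}}U(j+r,k).
\end{equation}

\begin{lemma}\label{l:eta}
For every $r$, we have $\E\eta^2=\sigma_\theta^2>0$.
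\end{lemma}

\begin{proof}
The variance computation is that of Proposition 2.1 in SMT. Let $i\le j$. Each of the $2^{j_2-i}$ blocks on scale $i+r$ lies in one block on scale $j+r$ and is disjoint from the others. The maxima over two nested blocks have the joint law of $2^{i+r}(Z_1,\max\{Z_1,(2^{j-i}-1)Z_2\})$. Hence the coefficients of $\theta_i$ and $\theta_j$ in \eqref{e:eta} have covariance
\[
2^{i-j_2}\,2^{j-j_2}\,2^{j_2-i}\,\alpha^{-2}\psi(j-i)=\alpha^{-2}\Sigma_1(i,j).
\]

For positivity, take the least $j$ with $\theta_j\ne0$ and let $d=2^{j_2-j}$. Then $\eta$ is a continuous function of $W(j+r,1),\dots,W(j+r,d)$, whose joint density is positive on $(0,\infty)^d$. This function is not constant. Indeed, when its first argument decreases to $0$ and the others are fixed, one term diverges while the maxima on coarser scales eventually stop changing.
\end{proof}

\section{Rates for the logarithms of heavy--tailed maxima}\label{s:rate}

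As in SMT, we assume that
\begin{equation}\label{e:F}
F(x)=\exp\{-\sigma^\alpha(x)x^{-\alpha}\},\qquad x>0,
\end{equation}
where $\sigma(x)\in(0,\infty]$, and that the following conditions hold.

\begin{condition}\label{c:1}
There are $\sigma_0,\beta,C_1>0$ such that $|\sigma^\alpha(x)-\sigma_0^\alpha|\le C_1x^{-\beta}$ for all large $x$.
\end{condition}

\begin{condition}\label{c:2}
$F(0)=0$, and there are $C_2>0$ and $\gamma\in(0,\alpha)$ such that $\sigma^\alpha(x)\ge C_2\min\{1,x^\gamma\}$ for all $x>0$.
\end{condition}

Set $\rho:=\beta/\alpha$ and define, for $z>0$,
\[
Q(z):=\min\{x:F(x)\ge e^{-1/z}\}\in(0,\infty),\qquad
h(z):=\log_2\frac{Q(z)}{\sigma_0z^{1/\alpha}}.
\]
The function $Q$ is non--decreasing and $Q(Z)$ has c.d.f.\ $F$. The function $h$ measures the departure of $F$ from the Fr\'echet law. The point of the next lemma is that the same power bounds $h$ on the whole half--line.

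\begin{lemma}\label{l:h}
We have $|h(z)|\le Kz^{-\rho}$ for all $z>0$. Consequently,
\begin{equation}\label{e:h3}
\|h(tZ)\|_3\le Kt^{-\rho},\qquad\text{for all }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=Q(z)$. By \eqref{e:F}, the inequalities $F(q-)\le e^{-1/z}\le F(q)$ read
\begin{equation}\label{e:sandwich}
\sigma^\alpha(q)\le q^\alpha/z\le\sigma^\alpha(q-).
\end{equation}
Since $F<1$ everywhere, $q\to\infty$ as $z\to\infty$. Thus Condition \ref{c:1} gives $|q^\alpha/z-\sigma_0^\alpha|\le C_1q^{-\beta}$ for large $z$. It follows first that $q\sim\sigma_0z^{1/\alpha}$, and then that $q^\alpha/(\sigma_0^\alpha z)=1+O(z^{-\rho})$. Taking logarithms proves the bound for all $z$ above some $z_0$.

For $z\le z_0$, Condition \ref{c:2} and \eqref{e:sandwich} give $q^\alpha\ge C_2z\min\{1,q^\gamma\}$, whence
\[
\min\{1,(C_2z)^{1/(\alpha-\gamma)}\}\le q\le Q(z_0).
\]
Therefore $|h(z)|\le K(1+|\ln z|)\le Kz^{-\rho}$ on $(0,z_0]$. Finally, \eqref{e:h3} holds because $\E Z^{-3\rho}<\infty$.
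\end{proof}

\section{Asymptotic normality of the max--spectrum}\label{s:an}

Let $n:=N_{j_2+r}\ge1$ be the number of blocks on the coarsest scale. The normalized statistic and its mean are
\[
S:=\sqrt n\,\big((\theta,Y_r)-(\theta,\mu_r)\big),\qquad b:=\E S.
\]
The quantity considered in Theorem 4.1 of SMT is
\[
\Delta:=\sup_{x\in\R}\big|\P\{S\le x\}-\Phi(x/\sigma_\theta)\big|.
\]
We can now state the main result.

\begin{theorem}\label{t:main}
Let $F$ be as in \eqref{e:F} and satisfy Conditions \ref{c:1} and \ref{c:2}. Then $\sigma_\theta>0$, and there is a constant $K$, depending only on $F,\beta,\theta,j_1$ and $j_2$, such that the following hold whenever $2^{j_2+r}\le N$.

\smallskip
{\bf (a)} We have $|b|\le K\sqrt n\,2^{-r\beta/\alpha}$ and
\begin{equation}\label{e:a}
\sup_{x\in\R}\big|\P\{S-b\le x\}-\Phi(x/\sigma_\theta)\big|
\le K\big(2^{-r\beta/\alpha}+2^{r/2}/\sqrt N\big).
\end{equation}

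{\bf (b)} We have
\begin{equation}\label{e:b1}
\Big|\Delta-\Big(2\Phi\Big(\frac{|b|}{2\sigma_\theta}\Big)-1\Big)\Big|
\le K\big(2^{-r\beta/\alpha}+2^{r/2}/\sqrt N\big),
\end{equation}
and in particular
\begin{equation}\label{e:b2}
\Delta\le K\big(\sqrt{N_{j_2+r}}\;2^{-r\beta/\alpha}+2^{r/2}/\sqrt N\big).
\end{equation}
\end{theorem}

\begin{proof}
Positivity of $\sigma_\theta$ is part of Lemma \ref{l:eta}.

\medskip
\emph{Step 1 (coupling).} Only the law of the sample matters, so we may take $X(i)=Q(Z(i))$. Since $Q$ is non--decreasing, $D(j,k)=Q(W(j,k))$ for all $j$ and $k$, that is,
\[
\log_2D(j,k)=\log_2\sigma_0+\alpha^{-1}\log_2W(j,k)+h(W(j,k)).
\]
Recall that $W(j,k)\stackrel d=2^jZ$. Taking expectations, we obtain
\begin{equation}\label{e:bias}
b=\sqrt n\sum_{j=j_1}^{j_2}\theta_j\,\E h(2^{j+r}Z),
\end{equation}
and \eqref{e:h3} gives the bound on $b$. By \eqref{e:h3} again, the centered variables $V(j,k):=\log_2D(j,k)-\E\log_2D(j,k)$ satisfy
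\begin{equation}\label{e:UV}
\|V(j,k)-U(j,k)\|_3\le K2^{-j\rho},\qquad\text{and hence}\qquad\|V(j,k)\|_3\le K.
\end{equation}

\emph{Step 2 (independent summands).} Cut $\{1,\dots,N\}$ into $n$ consecutive segments of length $2^{j_2+r}$ and a last, shorter segment, which may be empty. Every block entering $(\theta,Y_r)$ lies in exactly one segment. For $1\le\ell\le n+1$, let
\[
\xi_\ell:=\sum\theta_j\,\frac{n}{N_{j+r}}\,V(j+r,k),
\]
where the sum is over those $j_1\le j\le j_2$ and $k\le N_{j+r}$ whose block lies in the $\ell$--th segment. Then
\[
S-b=n^{-1/2}(\xi_1+\dots+\xi_{n+1}).
\]
The $\xi_\ell$'s are independent and centered, and the first $n$ of them have the same law. Each has fewer than $2^{j_2+1}$ terms and $n/N_{j+r}\le1$, so that $\|\xi_\ell\|_3\le K$ by \eqref{e:UV}.

Now compare $\xi_1$ with $\eta$ in \eqref{e:eta}. The two sums run over the same pairs $(j,k)$. Since $2^{j_2-j}n\le N_{j+r}<2^{j_2-j}(n+1)$, the weights $n/N_{j+r}$ and $2^{j-j_2}$ differ by at most $1/n$. Thus \eqref{e:UV} gives $\|\xi_1-\eta\|_2\le K(2^{-r\rho}+1/n)$. By Lemma \ref{l:eta}, the variance $s^2:={\rm Var}(S)=\E\xi_1^2+\E\xi_{n+1}^2/n$ therefore satisfies
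\begin{equation}\label{e:var}
|s^2-\sigma_\theta^2|\le\|\xi_1-\eta\|_2\,\|\xi_1+\eta\|_2+K/n\le K(2^{-r\rho}+1/n).
\end{equation}

\emph{Step 3 (normal approximation).} We claim that the left--hand side of \eqref{e:a} is at most $K\varepsilon$, where $\varepsilon:=2^{-r\rho}+n^{-1/2}$. This suffices, since $n\ge N/2^{j_2+r+1}$. If $|s^2-\sigma_\theta^2|>\sigma_\theta^2/2$, then \eqref{e:var} bounds $\varepsilon$ from below by a positive constant, and the claim is trivial. Otherwise, the Berry--Esseen inequality \eqref{e:BE} yields
\[
\sup_x\big|\P\{S-b\le x\}-\Phi(x/s)\big|\le\frac{6(n+1)\max_\ell\E|\xi_\ell|^3}{s^3n^{3/2}}\le\frac K{\sqrt n}.
\]
Moreover, $|u\Phi'(u)|\le1$ for all $u$, and so $|\Phi(x/s)-\Phi(x/\sigma_\theta)|\le|\ln(s/\sigma_\theta)|\le K\varepsilon$ by \eqref{e:var}. This proves (a).

Relation \eqref{e:b1} follows from \eqref{e:a}, the triangle inequality and the identity
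\[
\sup_x\big|\Phi((x-b)/\sigma_\theta)-\Phi(x/\sigma_\theta)\big|=2\Phi\big(|b|/(2\sigma_\theta)\big)-1.
\]
The last expression is at most $|b|/\sigma_\theta$, which gives \eqref{e:b2}.
\end{proof}

We turn to the comparison with SMT, where the conclusion is printed as
\begin{equation}\label{e:printed}
\Delta\le C_\theta\big(2^{-r\beta/\alpha}+r2^{r/2}/\sqrt N\big).
\end{equation}
The next result shows that \eqref{e:printed} fails in general, and that the bound on $b$ in Theorem \ref{t:main} has the exact order. It plays no part in the proof above.

\begin{proposition}\label{p:false}
In the setting of Theorem \ref{t:main}, suppose that $\sigma^\alpha(x)-\sigma_0^\alpha\sim cx^{-\beta}$ as $x\to\infty$, with $c\ne0$, and that $\sum_j\theta_j2^{-j\rho}\ne0$. Then, as $r\to\infty$,
\begin{equation}\label{e:exact}
\frac{2^{r\rho}\,b}{\sqrt n}\longrightarrow\frac{c\,\Gamma(1+\rho)}{\alpha\sigma_0^{\alpha+\beta}\ln2}\sum_{j=j_1}^{j_2}\theta_j2^{-j\rho}\ne0.
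\end{equation}
Along $N=2^{j_2+r}\lceil2^{4r\rho}\rceil$, we have $\Delta\to1$, while the right--hand side of \eqref{e:printed} tends to $0$.
\end{proposition}

\begin{proof}
By \eqref{e:sandwich}, $q^\alpha/z-\sigma_0^\alpha\sim cq^{-\beta}\sim c\sigma_0^{-\beta}z^{-\rho}$ as $z\to\infty$. Hence $z^\rho h(z)\to\kappa:=c/(\alpha\sigma_0^{\alpha+\beta}\ln2)$. Lemma \ref{l:h} and dominated convergence give $t^\rho\E h(tZ)\to\kappa\Gamma(1+\rho)$ as $t\to\infty$, and \eqref{e:exact} follows from \eqref{e:bias}. For the stated $N$, we have $n\ge2^{4r\rho}$. Thus $|b|\to\infty$ and $r2^{r/2}/\sqrt N\le r2^{-2r\rho}\to0$, and \eqref{e:b1} shows that $\Delta\to1$.
\end{proof}

\noindent{\bf Example.} The product of Fr\'echet laws $F(x)=\exp\{-x^{-\alpha}-x^{-\alpha-\beta}\}$ has $\sigma^\alpha(x)=1+x^{-\beta}$ and satisfies both conditions. With $j_2=j_1+1$ and $\theta=(-1,1)$, which is the two--scale slope estimator, Proposition \ref{p:false} applies. This is a counterexample to \eqref{e:printed} for every $\alpha,\beta>0$.

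\medskip
\noindent{\bf Remarks}
\begin{enumerate}
\item The slip in SMT occurs in the final estimate of the term $A_2$ in their proof. The bound reached there is a constant times $\sqrt{N_r}\,(r/N_r+2^{-r\beta/\alpha})$, and the factor $\sqrt{N_r}$ is lost when it is simplified. Restoring that factor gives \eqref{e:b2} with an extra factor $r$ in the last term. Thus Theorem \ref{t:main} contains the corrected theorem and improves its rate.

\item Every valid case of \eqref{e:printed} also follows from Theorem \ref{t:main}. The quantity $2\Phi(|b|/(2\sigma_\theta))-1$ lies between two positive multiples of $\min\{1,|b|\}$. By \eqref{e:b1}, therefore, \eqref{e:printed} holds on a set of pairs $(N,r)$ if and only if
\[
\min\{1,|b|\}=O\big(2^{-r\rho}+r2^{r/2}/\sqrt N\big)
\]
on that set. This is so, for instance, when $N=O(r2^{r(1+\rho)})$. If one centers at the exact mean, then by \eqref{e:a} the printed rate holds without any restriction, and without the factor $r$.

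\item Condition \ref{c:2} can be weakened to $F(0)=0$ and $\E|\ln X(1)|^3<\infty$. Indeed, Theorem \ref{t:main} only needs \eqref{e:h3} for $t\ge1$, and the weaker assumption gives $\E|h(Z)|^3<\infty$. On $(0,z_0]$, the density of $tZ$ is at most $te^{-(t-1)/z_0}$ times that of $Z$. Hence $\E|h(tZ)|^3\le Kt^{-3\rho}+te^{-(t-1)/z_0}\E|h(Z)|^3\le Kt^{-3\rho}$.
\end{enumerate}

Finally, consider the estimators of $H=1/\alpha$, $\alpha$ and $C$ given by
\[
\widehat H:=(w,Y_r),\qquad\widehat\alpha:=1/\widehat H,\qquad\widehat C:=(v,Y_r)-r\widehat H,
\]
where the fixed weights satisfy $\sum_jw_j=\sum_jjv_j=0$ and $\sum_jjw_j=\sum_jv_j=1$. Let $c_w:=\sum_{i,j}w_iw_j\Sigma_1(i,j)$.

\begin{corollary}\label{c:est}
Under the assumptions of Theorem \ref{t:main}, let $r=r(N)$ satisfy $2^r/N+N/2^{r(1+2\beta/\alpha)}\to0$ as $N\to\infty$. Then $\sqrt n\,(\widehat H-H)$ and $r^{-1}\sqrt n\,(\widehat C-C)$ converge in distribution to $\mathcal N(0,H^2c_w)$, and $\sqrt n\,(\widehat\alpha-\alpha)$ converges in distribution to $\mathcal N(0,\alpha^2c_w)$.
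\end{corollary}

\begin{proof}
The assumption implies that $r,n\to\infty$ and that the right--hand side of \eqref{e:b2} vanishes in the limit. Since $(w,\mu_r)=H$, the choice $\theta=w$ gives the limit for $\widehat H$, and the Delta--method gives the one for $\widehat\alpha$. Since $(v,\mu_r)=rH+C$, we have
\[
\widehat C-C=\big((v,Y_r)-(v,\mu_r)\big)-r(\widehat H-H).
\]
The first term is $O_P(n^{-1/2})$, by \eqref{e:b2} with $\theta=v$, so the second term determines the limit.
\end{proof}

The normalization $\sqrt n/r$ of $\widehat C$ corrects the $\sqrt{n/r}$ printed in Proposition 4.2 of SMT.

\section{Concluding remarks}

The normal approximation of the max--spectrum depends on $F$ only through the estimate $\|h(tZ)\|_3\le Kt^{-\beta/\alpha}$. Once the sample is coupled with a Fr\'echet sample, this estimate supplies the bias, the variance and the third moments together. The rate theorem of SMT for general functionals of maxima keeps its own interest, but it is not needed for this purpose and has not been reproved here.

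\section{Appendix: the Berry--Esseen inequality}

We used the following classical result (Feller (1971), Section XVI.5, Theorem 2). If $\xi_1,\dots,\xi_m$ are independent centered random variables with finite third moments and $B^2:=\sum_\ell\E\xi_\ell^2>0$, then
\begin{equation}\label{e:BE}
\sup_{x\in\R}\big|\P\{\xi_1+\dots+\xi_m\le Bx\}-\Phi(x)\big|\le\frac6{B^3}\sum_{\ell=1}^m\E|\xi_\ell|^3.
\end{equation}
In Step 3 above, $m=n+1$ and $B=s\sqrt n$.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Bobbia, B., Dombry, C. and Varron, D. (2019), `The coupling method in extreme value theory', arXiv:1912.03155.

\item Feller, W. (1971), \emph{An Introduction to Probability Theory and Its Applications}, Vol.\ II, 2nd edn, Wiley, New York.

\item Ferreira, A. and de Haan, L. (2015), `On the block maxima method in extreme value theory: PWM estimators', \emph{Ann.\ Statist.} {\bf 43}, 276--298.

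\item Hall, P. (1982), `On some simple estimates of an exponent of regular variation', \emph{J.\ Roy.\ Statist.\ Soc.\ Ser.\ B} {\bf 44}, 37--42.

\item Hamidieh, K., Stoev, S. and Michailidis, G. (2010), `On the estimation of the extremal index based on scaling and resampling', arXiv:1005.4358.

\item Hill, B. M. (1975), `A simple general approach to inference about the tail of a distribution', \emph{Ann.\ Statist.} {\bf 3}, 1163--1174.

\item Stoev, S. A. and Michailidis, G. (2010), `On the estimation of the heavy--tail exponent in time series using the max--spectrum', arXiv:1005.4329.

\item Stoev, S. A., Michailidis, G. and Taqqu, M. S. (2006), `Estimating heavy--tail exponents through max self--similarity', arXiv:math/0609163. Journal version: \emph{IEEE Trans.\ Inform.\ Theory} {\bf 57} (2011), 1615--1636.
\end{list}

\end{document}
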